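\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{corollaryC}{Corollary~C}
\newtheorem*{theoremD}{Theorem~D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aH}{\widehat{\mathrm{H}}^0}
\newcommand{\Hz}{\mathrm{H}^0}
\DeclareMathOperator{\avol}{\widehat{vol}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nm}{Nm}

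\title[Stability for the arithmetic volumes]{On the stability of the Brunn--Minkowski inequality for the arithmetic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G40; Secondary 11G50, 52A40}

\begin{document}

\begin{abstract}
We show that the deficit in the Brunn--Minkowski inequality for two big adelic $\RR$-divisors dominates the square of their relative asymmetry. The exponent is optimal, and the constant depends only on the dimension, in a polynomial way. We also determine the equality cases without any nefness assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a normal projective arithmetic variety $X$ of dimension $n=d+1\geq2$, and put $\Rat(X)^\times_\RR:=\Rat(X)^\times\otimes_\ZZ\RR$. Since every divisor in this paper carries a Green function, we omit the usual bars, and we write $(\phi)$ for the arithmetic principal divisor of $\phi\in\Rat(X)^\times_\RR$. By a theorem of Yuan \cite{Yuan09}, pseudo-effective arithmetic $\RR$-divisors satisfy
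\begin{equation}\label{eq:BM}
\avol(D+E)^{1/n}\geq\avol(D)^{1/n}+\avol(E)^{1/n}.
\end{equation}
For a big $D$, put $D^\circ:=D/\avol(D)^{1/n}$. Ikoma \cite[Theorem~B]{Ik} proved that, for nef and big $D$ and $E$, equality holds exactly when $D^\circ-E^\circ$ is principal. He later extended the underlying Diskant inequality to big adelic divisors with base conditions \cite{Ik2}, and deduced a numerical necessary condition for equality: the inradius and the circumradius coincide. The related equality problem for the arithmetic Hodge index theorem has been studied, for integrable adelic line bundles, by Yuan--Zhang \cite{YZ17} and Shang \cite{Shang}.

We remove the nefness from Ikoma's theorem and make the theorem quantitative. Our results hold for the \emph{adelic divisors} of \S\ref{sec:adelic}. These include the arithmetic $\RR$-divisors of $C^0$-type and the adelic divisors of Moriwaki \cite{Mor16} and of Yuan--Zhang \cite{YZ}. Two adelic divisors have a minimum $D\wedge E$, whose small sections are the common small sections of $D$ and $E$. If $D$ and $E$ are big, their \emph{relative asymmetry} is
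\[
\alpha(D,E):=1-\sup_{\phi\in\Rat(X)^\times_\RR}\avol\bigl(D^\circ\wedge(E^\circ+(\phi))\bigr)\in[0,1].
\]

\begin{theoremA}[Theorem~\ref{thm:stab}]
Put $c_d:=(2000\,n^4\log n)^{-1}$. Any two big adelic divisors $D$ and $E$ satisfy
\[
\avol(D+E)^{\frac1n}\geq\avol(D)^{\frac1n}+\avol(E)^{\frac1n}+c_d\min\{\avol(D),\avol(E)\}^{\frac1n}\,\alpha(D,E)^2.
\]
\end{theoremA}

This is the arithmetic counterpart of the theorem of Figalli--Maggi--Pratelli \cite{FMP} on convex bodies. Stability questions for $(1,1)$-classes are discussed by Hu--Xiao \cite{HX}. The Diskant inequalities of \cite{Ik,Ik2} lead to the exponent $d+1$ in place of $2$. The exponent $2$ cannot be lowered in any dimension, and $c_d$ cannot be replaced by a number larger than $1/(d(d+1))$ (Remark~\ref{rem:sharp}). We do not determine the exact order in $d$ of the best constant.

To state the equality conditions, let
\[
\Sigma(D):=\{\psi\in\Rat(X)^\times_\RR\mid D+(\psi)\geq0\}
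\]
be the set of small $\RR$-sections. Let $\langle D^iE^{n-i}\rangle$ denote the arithmetic positive intersection numbers (see \S\ref{sec:stab}).

\begin{theoremB}[Theorem~\ref{thm:equal}]
For big adelic divisors $D$ and $E$, the following are equivalent.
\begin{enumerate}
\item Equality holds in \eqref{eq:BM}.
\item $\langle D^iE^{n-i}\rangle=\avol(D)^{i/n}\avol(E)^{1-i/n}$ for one, or equivalently for every, $i$ with $1\leq i\leq d$.
\item $\alpha(D,E)=0$.
\item $\Sigma(D^\circ)=\Sigma(E^\circ+(\phi))$ for some $\phi\in\Rat(X)^\times_\RR$.
\end{enumerate}
\end{theoremB}

The geometric analogue, the proportionality of the positive parts, is due to Lehmann--Xiao \cite{LX}. If neither $D$ nor $E$ is big, equality in \eqref{eq:BM} just says that $D+E$ is not big. The remaining case is the following.

\begin{corollaryC}[Corollary~\ref{cor:boundary}]
Let $D$ be big, and let $E$ be pseudo-effective but not big. Equality holds in \eqref{eq:BM} if and only if there is a $\phi\in\Rat(X)^\times_\RR$ such that $E+(\phi)\geq0$ and $\Sigma(D+t(E+(\phi)))=\Sigma(D)$ for all $t\geq0$.
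\end{corollaryC}

Theorem~A is obtained by integrating a quantitative form of the arithmetic Hodge index theorem.

\begin{theoremD}[Theorem~\ref{thm:hodge}]
Let $X$ be regular, let $H$ be ample with $\avol(H)=1$, and let $\xi$ be an arithmetic $\RR$-divisor of $C^\infty$-type with $\xi\cdot H^d=0$. Then
\[
\inf\{(A+B)\cdot H^d\mid \xi=A-B,\ A,B\text{ pseudo-effective}\}\leq22\,n^{3/2}\bigl(-\xi^2\cdot H^{d-1}\bigr)^{1/2}.
\]
\end{theoremD}

The plan of the paper is as follows. In \S\ref{sec:adelic} we collect the known results that we use and study the minimum of two divisors. In \S\ref{sec:local} we bound the derivative of the volume from above, by a counting argument modelled on Yuan's proof of the arithmetic Siu inequality \cite{Yuan08}. In \S\ref{sec:cut} we bound the deficit in \eqref{eq:BM} from below by removing thin pieces along arithmetic curves, in the spirit of the dissection argument of Hadwiger--Ohmann \cite{HO}. The two bounds give Theorem~D in \S\ref{sec:hodge}. The idea of controlling a linear equation uniformly by a nonlinear comparison comes from the work of Guo--Phong--Sturm \cite{GPS} and Guedj--T\^o \cite{GT} on Green's functions. We prove Theorem~A in \S\ref{sec:stab}, and Theorem~B and Corollary~C in \S\ref{sec:equal}.

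\section{Adelic divisors and their overlaps}\label{sec:adelic}

A \emph{model} is a normal projective arithmetic variety with a birational morphism to $X$. A \emph{model divisor} is an arithmetic $\RR$-divisor of $C^0$-type on a model, identified with its pull-backs. The positivity notions are those of \cite[\S2]{Ik}. In particular, an ample divisor is of $C^\infty$-type and lives on a generically smooth model. We write arithmetic intersection numbers as products, and $(\,\cdot\,|Y)$ for intersection numbers on a cycle $Y$. We use the following facts, in which $D,E$ are model divisors and $M,N$ are nef model divisors.

\begin{itemize}
\item[(V1)] The volume is a limit. It is homogeneous of degree $n$ and invariant under birational pull-back and under addition of principal divisors. It is continuous on finite dimensional spaces and under uniform changes of the Green function. Moreover $\avol(M)=M^n$. See \cite{Chen10,Mor12,Yuan09}.
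\item[(V2)] If $D$ is big, then $\avol(D)$ is the supremum of the volumes of the ample model $\QQ$-divisors below $D$. See \cite{Chen10,Yuan09} and \cite[\S3]{Ik}.
\item[(V3)] The product of a pseudo-effective divisor with $d$ nef divisors is non-negative, and the sequence $M^iN^{n-i}$ is log-concave \cite[\S2]{Ik}. Together with (V2), this gives
\begin{equation}\label{eq:KT}
\avol(D)^{1/n}\avol(M)^{d/n}\leq D\cdot M^d\qquad\text{for big }D.
\end{equation}
The Siu inequality $\avol(M-N)\geq M^n-nM^dN$ holds \cite{Yuan08}.
\item[(V4)] The derivative of $\avol$ at a big $D$ in the direction $E$ is $n\langle D^d\rangle E$. The number $\langle D^d\rangle E$ is continuous in the sense of (V1), linear in $E$, and non-negative for pseudo-effective $E$. One has $\langle D^d\rangle D=\avol(D)$ and $\langle D^d\rangle M\geq\avol(D)^{d/n}\avol(M)^{1/n}$. See \cite{Chen11} and \cite[\S3, Theorem~5.3]{Ik}.
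\item[(V5)] If $D$ and $-D$ are both pseudo-effective, then $D$ is principal. An effective principal divisor is zero. See \cite[Lemma~6.2, Theorem~6.4]{Ik}, which rests on \cite{Mor13}.
\end{itemize}

By a \emph{b-divisor} $D$ we mean a family of real numbers $\mult_\Gamma D$, indexed by the prime divisors $\Gamma$ on all models (viewed as valuations), together with a function $g_D$ on $X(\CC)$ defined almost everywhere. The order, the minimum $\wedge$ and the maximum $\vee$ are taken pointwise. Model divisors are b-divisors, and $D\geq0$ then has its usual meaning.

Let $G$ and $G'$ be model $\QQ$-divisors. Blowing up $\mathcal{O}(-kG)+\mathcal{O}(-kG')$ for a suitable $k$ shows that $G\wedge G'$ and $G\vee G'$ are model $\QQ$-divisors. Applying \cite[Proposition~3.2]{Ik} to $G\vee G'$, we get one more fact.
\begin{itemize}
\item[(V6)] If $G$ and $G'$ are nef and $G$ is big, then $G\vee G'$ is nef.
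\end{itemize}

We call a b-divisor $D$ \emph{adelic} if there is a model divisor $B$ such that, for every $\eps>0$, some model $\QQ$-divisor $G$ satisfies
\begin{equation}\label{eq:adelic}
G\leq D\leq G+\eps B.
\end{equation}
Enlarging $B$, we may assume that it is a nef and big $\QQ$-divisor with $B\geq\pm D$ and $B\geq(0,1)$. We may then take $G$ of $C^\infty$-type. The adelic divisors form an $\RR$-vector space that contains the model divisors and is stable under $\wedge$. Put
\[
\aH(D):=\{\phi\in\Rat(X)^\times\mid D+(\phi)\geq0\}\cup\{0\},\qquad
\avol(D):=\lim_{m\to\infty}\frac{\log\sharp\aH(mD)}{m^n/n!}.
\]
To see that the limit exists, let $\eps\leq1$ and let $M\leq G+\eps B$ be nef. Then $M\leq2B$, so the Siu inequality gives $\avol(G)\geq\avol(M)-n2^d\eps\avol(B)$. By (V2), $\avol(G+\eps B)-\avol(G)=O(\eps)$.

It follows that the limit exists, that it is the supremum of the volumes of the model divisors below $D$, and that $\avol(D+(0,\eps))\to\avol(D)$ as $\eps\to0$. Hence homogeneity, invariance under principal divisors, (V2) and \eqref{eq:BM} extend to adelic divisors. Here $D$ is \emph{big} if $\avol(D)>0$, and \emph{pseudo-effective} if $D+A$ is big for every big $A$. The adelic divisors of \cite{Mor16,YZ} admit approximations \eqref{eq:adelic}, so they are covered, with their usual volumes.

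\begin{lemma}\label{lem:super}
If $F_1,F_2\leq D$ are adelic, then
\[
\avol(F_1\wedge F_2)+\avol(D)\geq\avol(F_1)+\avol(F_2).
\]
\end{lemma}

\begin{proof}
Addition maps $\aH(mF_1)\times\aH(mF_2)$ to $\aH(mD+(0,\log4))$. If $s_1+s_2=s_1'+s_2'$, then $s_1-s_1'=s_2'-s_2$ lies in $\aH(m(F_1\wedge F_2)+(0,\log4))$. This bounds the size of the fibers. Now let $m\to\infty$.
\end{proof}

Define the \emph{overlap} $\kappa(D,E):=\sup_\phi\avol(D\wedge(E+(\phi)))$. It is symmetric and homogeneous of degree $n$, and $\alpha(D,E)=1-\kappa(D^\circ,E^\circ)$.

\begin{lemma}\label{lem:overlap}
Let $D,E,F$ be adelic.
\begin{enumerate}
\item If $D-F$ and $E-F$ are pseudo-effective, then $\kappa(D,E)\geq\avol(F)$. In particular, adding pseudo-effective divisors to $D$ and $E$ does not decrease $\kappa(D,E)$.
\item $\kappa(D,F)\geq\kappa(D,E)+\kappa(E,F)-\avol(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
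(1): We may assume that $F$ is big. For $0<\eps<1$, both $D-(1-\eps)F$ and $E-(1-\eps)F$ are big, hence effective up to principal divisors. Let $\eps\to0$.

(2): Apply Lemma~\ref{lem:super} to $(D+(\phi))\wedge E$ and $(F+(\psi))\wedge E$, which lie below $E$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $D$ be big and adelic, and let $M_k\leq D$ be nef model divisors with $\avol(M_k)\to\avol(D)$. For every $\eps>0$ there is a model divisor $G'\geq D$ with $\limsup_kG'\cdot M_k^d\leq\avol(D)+\eps$.
\end{lemma}

\begin{proof}
Take $G$ of $C^\infty$-type as in \eqref{eq:adelic}, and a nef and big $A$ such that $A\pm G$ is nef and $A-B$ is pseudo-effective. By \cite[Proposition~5.1~(1)]{Ik}, there is a constant $C$, depending only on $A$ and $d$, such that
\[
(1+t)^n\avol(D)\geq\avol(M_k+tG)\geq\avol(M_k)+nt\,G\cdot M_k^d-Ct^2
\]
for $0<t\leq1$. Letting $k\to\infty$ and then $t\to0$, we get $\limsup_kG\cdot M_k^d\leq\avol(D)$. Since $B\cdot M_k^d\leq\avol(B)$, we can take $G'=G+\eps B$ after shrinking $\eps$.
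\end{proof}

An \emph{alteration} is a surjective, generically finite morphism of normal projective arithmetic varieties. Every model has an alteration with regular source \cite[Theorem~8.2]{dJ}.

\begin{lemma}\label{lem:alt}
If $\pi:Y\to X$ is an alteration and $D,E$ are model divisors, then $\avol(\pi^*D)=\deg\pi\cdot\avol(D)$ and $\kappa(\pi^*D,\pi^*E)\leq\deg\pi\cdot\kappa(D,E)$.
\end{lemma}

\begin{proof}
For nef $D$, the first assertion is the projection formula. For big $D$, (V2) then gives the inequality $\geq$. With $M_k$ and $G'$ as in Lemma~\ref{lem:orth}, \eqref{eq:KT} gives
\[
\avol(\pi^*D)^{1/n}\bigl(\deg\pi\cdot\avol(M_k)\bigr)^{d/n}\leq\deg\pi\cdot(G'\cdot M_k^d),
\]
and the inequality $\leq$ follows. If $D$ is not big, take a big $A$ and the largest $t\geq0$ with $\avol(D+tA)=0$. By continuity $\avol(\pi^*(D+tA))=0$, so $\avol(\pi^*D)=0$.

Now let $F'\leq\pi^*D\wedge(\pi^*E+(\phi'))$ be a big model divisor over $Y$. By the first assertion, we may pass to a Galois closure and assume that $\Rat(Y)/\Rat(X)$ is Galois. Choose an equivariant model of $Y$ carrying $F'$. Its quotient is a model of $X$, and the average of the conjugates of $F'$ is $\pi^*F$, where $F:=\Nm(F')/\deg\pi$. We have $F\leq D$ and $F\leq E+(\phi)$ with $\phi:=\Nm(\phi')^{1/\deg\pi}$. By \eqref{eq:BM}, $\deg\pi\cdot\avol(F)=\avol(\pi^*F)\geq\avol(F')$.
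\end{proof}

\section{An upper bound for the positive intersection numbers}\label{sec:local}

Suppose that $X$ is regular, and let $\cD$ be the space of arithmetic $\RR$-divisors of $C^\infty$-type on $X$. Fix an ample $H\in\cD$ with curvature form $\omega$. Let $\Omega$ be the disjoint union of $X(\CC)$ and the set of prime divisors of $X$. For $D\in\cD$, define a function $\lambda_D$ on $\Omega$ by
\[
\lambda_D(\Gamma):=\frac{(D\cdot H^{d-1}|\Gamma)}{(H^d|\Gamma)},\qquad\lambda_D|_{X(\CC)}:=\frac{\omega(D)\wedge\omega^{d-1}}{\omega^d}.
\]
It is bounded, because $CH\pm D$ is ample for $C\gg0$. For a model divisor $A$, define a finite signed measure on $\Omega$ by
\[
\nu_A:=\sum_{\Gamma\subset X}\mult_\Gamma(A)\,(H^d|\Gamma)\,\delta_\Gamma+\tfrac12g_A\,\omega^d.
\]
The induction formula and the projection formula give
\begin{equation}\label{eq:nu}
A\cdot D\cdot H^{d-1}=\int_\Omega\lambda_D\,d\nu_A .
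\end{equation}

\begin{lemma}\label{lem:dec}
\begin{enumerate}
\item Every effective $A\in\cD$ is a positive combination of effective divisors $(\Gamma,g)\in\cD$ with $\Gamma$ prime or zero.
\item If $D\in\cD$ and $A\cdot D\cdot H^{d-1}\geq0$ for all effective $A\in\cD$, then $\lambda_D\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ with $0\leq\chi(t)\leq\max\{t,0\}$ and $\chi(t)=t$ for $t\geq1$. For a prime $\Gamma$, choose a Green function $g_\Gamma\geq0$ of $C^\infty$-type. Then $g_{\Gamma,j}:=\chi(g_\Gamma-j)$ is another one, and it tends to $0$ in $L^1$ as $j\to\infty$. Testing against $(\Gamma,g_{\Gamma,j})$ and against $(0,f)$ with $f\geq0$ proves (2).

If $A=(\sum a_\Gamma\Gamma,g)$ is effective, then $g\geq\max\{0,\sum a_\Gamma g_\Gamma-C\}$ for some $C$. Hence $g\geq\sum a_\Gamma g_{\Gamma,j}$ for large $j$, which proves (1).
\end{proof}

For a Euclidean lattice $V$, put $h(V):=\log\sum_{s\in V}\exp(-\pi\|s\|^2)$. We recall three consequences of the Poisson formula \cite[Chapters~2 and~3]{Bost}.
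\begin{itemize}
\item[(T1)] Let $V'\subset V$ be a sublattice. If $V/V'$ is torsion-free and has the quotient norm, then $h(V)\leq h(V')+h(V/V')$. If it is finite, then $h(V)\leq h(V')+\log\sharp(V/V')$.
\item[(T2)] When the norm is decreased, $h$ increases by at most the decrease of the logarithm of the covolume.
\item[(T3)] If $V$ has rank $N$ and $r>0$, then $h(V)$ differs from $\log\sharp\{s\mid\|s\|\leq r\}$ by $O\bigl((N+1)(\log(N+2)+|\log r|)\bigr)$.
\end{itemize}

\begin{theorem}\label{thm:local}
If $D\in\cD$ is big and $A\in\cD$ is effective, then
\[
\langle D^d\rangle A\leq\int_\Omega\max\{\lambda_D,0\}^d\,d\nu_A .
\]
\end{theorem}

\begin{proof}
By continuity and homogeneity, we may assume that $D$ has integer coefficients. By Lemma~\ref{lem:dec}, we may assume that $A=(\Gamma,g)$ with $\Gamma$ prime or zero and $g\geq0$. If $\Gamma\neq0$, fix an ample arithmetic divisor $A'$ such that $A'$ and $A'+A$ have small sections that do not vanish identically on $\Gamma$. Let $\delta>0$ and $\lambda:=\max\{\lambda_D,0\}+\delta$. Take a rational $\eps>0$ so small that $\lambda_{D-tA}\leq\lambda$ and $\lambda_{D+tA'}\leq\lambda$ for $0\leq t\leq\eps$.

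Let $m\to\infty$ with $\eps m\in\ZZ$. For $0\leq k\leq\eps m$, let $V_k:=\Hz(X,mD-kA)$. We write $|\cdot|_k$ for the pointwise norm and give $V_k$ the $L^2$-norm $\|\cdot\|_k$ with respect to $\omega^d$. All the estimates below are uniform in $k$.

\emph{Step 1.} We claim that, uniformly in $x\in X(\CC)$ and $s\in V_k\otimes\CC$,
\begin{equation}\label{eq:bergman}
|s|_k^2(x)\leq(1+o(1))\frac{(m\lambda(x))^d}{d!}\,\|s\|_k^2 .
\end{equation}
This is a variant of the local Morse inequality \cite{Berman}. Choose coordinates centered at $x$ with $\omega=\frac{\sqrt{-1}}{2\pi}\sum dz_j\wedge d\bar z_j$ at $x$, and write $|s|_k^2=|f|^2e^{-\varphi}$ with $f$ holomorphic. By Taylor's formula, the mean of $\varphi$ on the sphere $|z|=r$ is at most $\varphi(0)+m\lambda(x)r^2+O(mr^3)$. By Jensen's inequality and the subharmonicity of $\log|f|$, the mean of $|s|_k^2$ on this sphere is at least $|s|^2_k(x)\exp(-m\lambda(x)r^2-O(mr^3))$. Integrating over $|z|\leq m^{-2/5}$ gives \eqref{eq:bergman}.

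\emph{Step 2.} On $V_{k+1}\subset V_k$ we have $|\cdot|_k^2=e^{-g}|\cdot|_{k+1}^2$. Choose a real basis $(s_i)$ that is orthonormal for $\|\cdot\|_{k+1}$ and orthogonal for $\|\cdot\|_k$. By (T2), Jensen's inequality and \eqref{eq:bergman},
\begin{align*}
h(V_{k+1},\|\cdot\|_k)-h(V_{k+1})&\leq-\frac12\sum_i\log\int e^{-g}|s_i|_{k+1}^2\,\omega^d\\
&\leq\frac12\int g\sum_i|s_i|^2_{k+1}\,\omega^d\leq\frac{m^d}{d!}\Bigl(\frac12\int g\lambda^d\omega^d+o(1)\Bigr).
\end{align*}

\emph{Step 3.} Suppose that $\Gamma\neq0$. Then $V_k/V_{k+1}$ embeds in $\Hz(\Gamma,mD-kA)$. If $\Gamma$ is vertical, this group is finite. If $\Gamma$ is horizontal, it is torsion-free of rank $O(m^{d-1})$, and by \eqref{eq:bergman} the supremum norm on $\Gamma(\CC)$ is at most $O(m^{d/2})$ times the quotient norm. Multiplication by the chosen sections of $A'$ and $A'+A$ embeds the small sections of $(mD-kA)|_\Gamma$ in those of $m(D+\eps A')|_\Gamma$. So (T1) and (T3) give
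\begin{align*}
h(V_k)-h(V_{k+1},\|\cdot\|_k)&\leq\log\sharp\aH\bigl(m(D+\eps A')|_\Gamma\bigr)+o(m^d)\\
&\leq\frac{m^d}{d!}\bigl(\lambda(\Gamma)^d(H^d|\Gamma)+o(1)\bigr).
\end{align*}
The last inequality is \eqref{eq:KT} on the normalization of $\Gamma$, or its geometric version if $\Gamma$ is vertical.

We now sum over $0\leq k<\eps m$. By (T3) and \eqref{eq:bergman}, $h(V_k)$ differs from $\log\sharp\aH(mD-kA)$ by $o(m^n)$. Hence
\[
\avol(D)-\avol(D-\eps A)\leq n\eps\int_\Omega\lambda^d\,d\nu_A.
\]
Divide by $\eps$, and let $\eps\to0$ and then $\delta\to0$.
\end{proof}

If $A\in\cD$ is only pseudo-effective, then $A+\eps H$ is effective up to a principal divisor. Hence, for big $D\in\cD$ and a constant $t\geq0$,
\begin{equation}\label{eq:local}
\lambda_D\leq t\quad\Longrightarrow\quad\langle D^d\rangle A\leq t^d\,A\cdot H^d\ \text{ for all pseudo-effective }A\in\cD.
\end{equation}

\begin{corollary}\label{cor:mono}
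Let $X$ be arbitrary. If $L,N$ are nef model divisors with $L-N$ big, and $E$ is an effective model divisor, then $\langle(L-N)^d\rangle E\leq L^d\cdot E$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:alt} and (V4), an alteration multiplies both sides by its degree. So we may assume that $X$ is regular and carries $L$, $N$ and $E$. Add a small ample divisor to $L$ and $N$, and approximate the Green functions uniformly \cite[Theorem~4.6]{Mor12}. This reduces us to the case where $L,N$ are ample and $E\in\cD$. With $H:=L$ we have $\lambda_{L-N}=1-\lambda_N\leq1$, so \eqref{eq:local} applies.
\end{proof}

\section{Cutting along arithmetic curves}\label{sec:cut}

In this section $X$ need not be regular. The first lemma is a form of the arithmetic Demailly approximation theorem of Qu--Yin \cite{QY}. We include a proof of the version that we need.

\begin{lemma}\label{lem:sections}
Let $H$ be an ample $\QQ$-divisor on a model $X_1$. Let $X_2\to X_1$ be a generically smooth model, and let $Y_1,\dots,Y_r\subset X_2$ be integral closed subschemes. There is a sequence of effective divisors $H'$, each $\QQ$-linearly equivalent to $H$ and containing no $Y_i$ in its support, such that $g_{H'}\to0$ in $L^1(Y_i(\CC))$ for all $i$.
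\end{lemma}

\begin{proof}
We may assume that $H$ has integer coefficients. Choose a closed point in the image of each $Y_i$ in $X_1$, and let $N$ be the product of the residue characteristics. For $k\gg0$, some $s^0\in\Hz(X_1,kH)$ vanishes at none of these points. The same then holds for every element of the coset $s^0+N\Hz(X_1,kH)$. There is a $c>0$ such that $\Hz(X_1,kH)$ is spanned by sections of norm at most $e^{-2ck}$ for $k\gg0$ \cite{Zhang}. So every real section is within $e^{-ck}$ of this coset for $k\gg0$.

Let $S\subset X_1(\CC)$ be finite and $0<\delta<c$. For $k\gg0$ and $x\in S$, there is a real section $\sigma_x$ of norm at most $1$ with $|\sigma_x|(x)\geq e^{-k\delta/2}$: take the real or imaginary part of a peak section \cite[Lemma~4.1]{Ik}. Consider $\sigma:=(2\sharp S)^{-1}\sum t_x\sigma_x$ with $(t_x)\in[0,1]^S$. For each $x$, the inequality $|\sigma|(x)\geq2e^{-k\delta}$ fails only on a set of parameters whose measure tends to $0$. Hence the coset contains a small section $s$ with $|s|\geq e^{-k\delta}$ on $S$.

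Let $\delta\to0$, and let $S$ exhaust the image of a countable dense subset of $\bigcup Y_i(\CC)$. We get $\omega(H)$-plurisubharmonic functions $-g_{H'}=k^{-1}\log|s|^2\leq0$ that tend to $0$ on a dense subset of each $Y_i(\CC)$. On a resolution of $Y_i(\CC)$ they form a relatively compact family in $L^1$. Any limit is upper semicontinuous and non-positive, and it vanishes on a dense set. So it is zero.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $H$ be an ample model $\QQ$-divisor, $P$ a nef model divisor of $C^\infty$-type, $N$ an effective model $\QQ$-divisor, and $\eps>0$. There is a nef model $\QQ$-divisor $F\leq H$ with the following properties, where $E:=H-F$, $E':=(E-N)\vee0$, and $\theta$ is any nef model divisor such that $P-\theta$ is nef:
\begin{enumerate}
\item $E\cdot F^i\cdot\theta^{d-i}\leq\eps$ for $0\leq i\leq d-2$;
\item $H^d\cdot\theta-\eps\leq E'\cdot F^{d-1}\cdot\theta\leq E\cdot F^{d-1}\cdot\theta\leq H^d\cdot\theta$;
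\item $E\cdot F^d\leq H^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (V3), property (3) and the last two inequalities of (2) hold for every nef $F\leq H$ and every nef $\theta$. Applying this also to $P-\theta$, we see that it suffices to prove (1) and the first inequality of (2) for $\theta=P$.

Work on a generically smooth model $X_2$ carrying $H$, $P$ and $N$. By Lemma~\ref{lem:sections}, we can choose effective divisors $H_1,\dots,H_d$ one after another, each $\QQ$-linearly equivalent to $H$, with the following properties. They meet properly, in cycles $Y_j:=H_1\cdots H_j$ of dimension $n-j$. They also meet properly on $\Supp N$, so no component of the curve $Y_d$ lies in $\Supp N$. Finally, $g_{H_j}$ is so small in $L^1(Y_{j-1}(\CC))$ that the induction formula gives
\begin{equation}\label{eq:Yj}
(P^{n-j}|Y_j)\geq H^j\cdot P^{n-j}-\eps\qquad(1\leq j\leq d).
\end{equation}

Write $kH_j=kH+(\psi_j)$, with $kH$ Cartier and $\psi_j\in\Rat(X)^\times$. Put $E:=H_1\wedge\dots\wedge H_d$ and $F:=H-E$. These divisors are defined on the blow-up $X'\subset X_2\times\PP^{d-1}$ of the scheme $kH_1\cap\dots\cap kH_d$. The divisor $kF$ is the maximum of the $-(\psi_j)$, so it is linearly equivalent to the pull-back of $\mathcal{O}(1)$ with its canonical metric. In particular $F$ is nef.

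The divisor $H_j-E$ is effective and $\QQ$-linearly equivalent to $F$. For $j\leq d-1$, its intersection with the strict transform of $Y_{j-1}$ is at least the strict transform of $Y_j$, because the blow-up is an isomorphism at the generic points of $Y_j$. Since $F$ and $P$ are nef, we get $F^j\cdot P^{n-j}\geq(P^{n-j}|Y_j)$. For $i\leq d-2$, \eqref{eq:Yj} now gives
\[
E\cdot F^i\cdot P^{d-i}\leq H^{i+1}\cdot P^{d-i}-F^{i+1}\cdot P^{d-i}\leq\eps .
\]

The cycle of the exceptional divisor $kE$ of $X'$ is $k^d\,Y_d\times\PP^{d-1}$. Indeed, the Samuel multiplicity of a system of parameters equals its intersection multiplicity \cite[\S4.3, \S7.1]{Fulton}. The divisor $E'$ is effective, and it has the same multiplicities as $E$ over the generic points of $Y_d$. Therefore
\[
E'\cdot F^{d-1}\cdot P\geq k^{d-1}(F^{d-1}\cdot P\,|\,Y_d\times\PP^{d-1})=(P|Y_d)\geq H^d\cdot P-\eps.\qedhere
\]
\end{proof}

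\begin{proposition}\label{prop:cut}
Let $0<v_1<v_0$ and $\rho\geq1$. Let $D_+,D_-$ be model divisors of volume at least $v_0$, and let $H$ be an ample model $\QQ$-divisor. Suppose that $M_+\cdot H^d\geq\rho\,M_-\cdot H^d$ for all nef model divisors $M_\pm\leq D_\pm$ of volume at least $v_1$. Then
\[
\avol\Bigl(\frac{D_++D_-}2\Bigr)\geq v_1+\gamma\,(v_0-v_1),\qquad\text{where }\gamma:=\frac{\rho^{1/2}+\rho^{-1/2}}2 .
\]
\end{proposition}

\begin{proof}
Let $v>0$ be small. Define $\sigma>0$ by $n\sigma^dv_1^{1/n}\avol(H)^{d/n}=v$, so that $\sigma^n=o(v)$ as $v\to0$. Put $G_0:=(D_++D_-)/2+\sigma H$. Call a triple $(M_+,M_-,G)$ of model divisors a \emph{state} if $M_\pm\leq D_\pm$ are ample of volume at least $v_1$ and
\[
L:=M+\sigma H\leq G\leq G_0,\qquad\text{where }M:=(M_++M_-)/2 .
\]
We show how to pass from one state to the next. All the terms $o(v)$ are uniform in the state.

Put $x_\pm:=M_\pm\cdot H^d$, define $s_\pm>0$ by $ns_\pm^dx_\pm=v$, and put $s:=(s_++s_-)/2$. By \eqref{eq:KT}, $s_\pm\leq\sigma$. Choose an effective model $\QQ$-divisor $N$ with $G-L\leq sN$. Apply Lemma~\ref{lem:cut} with $P=M_++M_-+H$ and $\eps=v^2$.

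Since $M_\pm-uE=(M_\pm+uF)-uH$, Corollary~\ref{cor:mono} and Lemma~\ref{lem:cut} give
\begin{equation}\label{eq:upper}
\avol(M_\pm)-\avol(M_\pm-s_\pm E)\leq n\int_0^{s_\pm}(M_\pm+uF)^d\cdot E\,du\leq v+o(v).
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\avol(G)-\avol(G-sE)\geq\gamma v-o(v).
\end{equation}
We have $L\wedge(G-sE)\leq L-sE'$. So, by Lemma~\ref{lem:super}, the left-hand side is at least $\avol(L)-\avol(L-sE')$. For $0\leq u\leq s$, the divisor
\[
L_u:=L-uE=M+(\sigma-u)H+uF
\]
is nef, and its volume lies between $v_1$ and $\avol(G_0)$. Lemma~\ref{lem:cut} gives $s(E-E')\cdot L_s^d=o(v)$. Applying \eqref{eq:KT} to $L-sE'=L_s+s(E-E')$ and $L_s$, we get $\avol(L-sE')\leq\avol(L_s)+o(v)$. Moreover,
\[
\avol(L)-\avol(L_s)=n\int_0^sL_u^d\cdot E\,du\geq ns^d\,E\cdot F^{d-1}\cdot M\geq ns^d\,\frac{x_++x_-}2-o(v).
\]
Since $ns^d\geq n(s_+s_-)^{d/2}=v/\sqrt{x_+x_-}$ and $x_+\geq\rho x_-$, the claim follows.

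By (V2) and \eqref{eq:upper}, there are ample $M'_\pm\leq M_\pm-s_\pm E$ with $\avol(M'_\pm)\geq\avol(M_\pm)-v-o(v)$. As long as these volumes are at least $v_1$, the triple $(M'_+,M'_-,G-sE)$ is again a state.

Start with $G=G_0$ and $\avol(M_\pm)\geq v_0-v$. We can then make $J$ steps, where $Jv\to v_0-v_1$ as $v\to0$. Every state has $\avol(G)\geq v_1$ by \eqref{eq:BM}. So \eqref{eq:lower} gives $\avol(G_0)\geq v_1+J(\gamma v-o(v))$. Now let $v\to0$.
\end{proof}

The next lemma supplies the ample divisor needed in Proposition~\ref{prop:cut}. Its proof is Minkowski's variational argument; compare \cite{LX}.

\begin{lemma}\label{lem:mink}
Let $H$ be a nef model divisor of volume $1$, and let $c>0$. Let $T$ be a linear form on the model divisors such that $T(A)\geq cA\cdot H^d$ for all pseudo-effective $A$. For any model divisor $B$ and any $\eps>0$, there are an ample model $\QQ$-divisor $H'$ and an $a>0$ such that $|T(M)-aM\cdot H'^d|\leq\eps$ for all nef $M\leq B$.
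\end{lemma}

\begin{proof}
Let $a_0$ be the infimum of $T$ on the model divisors of volume $1$. By \eqref{eq:KT}, $a_0\geq c$. Let $0<\delta<1$. By (V2), some real multiple $P$ of an ample $\QQ$-divisor has $\avol(P)=1$ and $T(P)\leq a_0+\delta$. Then $P\cdot H^d\leq(a_0+1)/c$. By the Siu inequality, $KH-P$ is big for some $K$ independent of $\delta$. So $0\leq P^d\cdot M\leq K^dH^d\cdot B$ for all nef $M\leq B$.

For $t$ of either sign, $\avol(P+tM)\geq1+ntP^d\cdot M$ by (V3). Hence, for small $|t|$,
\[
a_0+\delta+tT(M)\geq T(P+tM)\geq a_0\bigl(1+tP^d\cdot M-O(t^2)\bigr),
\]
uniformly in $M$ and $\delta$. Taking $t=\pm\sqrt\delta$, we get $T(M)-a_0P^d\cdot M=O(\sqrt\delta)$.
\end{proof}

\section{A quantitative Hodge index theorem}\label{sec:hodge}

We return to the setting of \S\ref{sec:local} and assume that $\avol(H)=1$. For $\xi,\eta\in\cD$, put
\[
\ell(\xi):=\xi\cdot H^d,\qquad b(\xi,\eta):=\xi\cdot\eta\cdot H^{d-1},\qquad q(\xi):=\ell(\xi)^2-b(\xi,\xi).
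\]
The quadratic form $q$ is non-negative by the arithmetic Hodge index theorem \cite[Theorem~2.7]{Ik}. We also use the two seminorms
\begin{align*}
\|\xi\|&:=\inf\{\ell(A)+\ell(B)\mid\xi=A-B,\ A,B\in\cD\text{ pseudo-effective}\},\\
m(\xi)&:=\min\{t\geq0\mid tH\pm\xi\text{ are pseudo-effective}\}.
\end{align*}

\begin{theorem}\label{thm:hodge}
For every $\xi\in\cD$, we have $\|\xi\|\leq|\ell(\xi)|+22\,n^{3/2}\sqrt{q(\xi)}$.
\end{theorem}

We study the divisors $\eta\in\cD$ with $|\lambda_\eta|\leq1$. By \eqref{eq:nu} and Lemma~\ref{lem:dec}~(2), this condition means that $|b(\eta,A)|\leq\ell(A)$ for all effective $A\in\cD$, or equivalently for all pseudo-effective $A\in\cD$. In particular it implies $|\ell(\eta)|\leq1$.

\begin{lemma}\label{lem:crude}
If $|\lambda_\eta|\leq1$, then $m(\eta)\leq2^{n+1}$. If $b(\eta,\cdot)$ vanishes on $\cD$, then $\eta$ is principal.
\end{lemma}

\begin{proof}
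We may assume that $m:=m(\eta)>1$. One of $A:=mH-\eta$ and $B:=mH+\eta$ is not big. Changing the sign of $\eta$, we may assume that it is $B$. For $0<t\leq1$, the divisor $B+tA=(1-t)B+2tmH$ is big, and $\lambda_{B+tA}\leq m+1+t(m-1)$. Since $\ell(A)\leq m+1$, (V4) and \eqref{eq:local} give
\[
(2m)^n=n\int_0^1\langle(B+tA)^d\rangle A\,dt\leq\frac{m+1}{m-1}\bigl((2m)^n-(m+1)^n\bigr).
\]
Thus $(m+1)^{n+1}\leq2(2m)^n$, and so $m+1\leq2^{n+1}$.

For the second assertion, apply the first to all multiples of $\eta$. We get $m(\eta)=0$, so $\eta$ is principal by (V5).
\end{proof}

\begin{lemma}\label{lem:dual}
For $\xi\in\cD$, we have $\|\xi\|\leq\sup\{b(\eta,\xi)\mid\eta\in\cD,\ |\lambda_\eta|\leq1\}$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is a linear form $T$ on $\cD$ with $|T|\leq\|\cdot\|$ and $T(\xi)=\|\xi\|$. It satisfies $|T(A)|\leq\ell(A)$ for pseudo-effective $A$. Hence it kills the principal divisors, and $f\mapsto T((0,f))$ is a measure.

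We first smooth $T$. Let $\Delta f:=\lambda_{(0,f)}|_{X(\CC)}$. This is a positive multiple of the Laplacian of $\omega$. For $t>0$, put
\[
S_tA:=A+\Bigl(0,\int_0^te^{u\Delta}\bigl(\lambda_A|_{X(\CC)}\bigr)\,du\Bigr).
\]
The linear map $S_t$ fixes principal divisors and sends $(0,f)$ to $(0,e^{t\Delta}f)$. Let $A$ be effective. The Green function of $S_tA$ solves the heat equation off $\Supp A$ and tends to $+\infty$ along $\Supp A$. By the minimum principle, $S_tA$ is effective. Choose $c>0$ such that $H-(0,c)$ is nef. Then
\[
\ell(S_tA)=\ell(A)+b(A,(0,t))\leq(1+t/c)\,\ell(A).
\]
So $T_t:=(1+t/c)^{-1}T\circ S_t$ satisfies $|T_t|\leq\ell$ on effective divisors. Also $T_t(\xi)\to\|\xi\|$ as $t\to0$. It remains to write $T_t=b(\eta,\cdot)$ with $\eta\in\cD$.

Let $\cD_0$ consist of the $(0,f)$ such that $f$ has mean zero on each component of $X(\CC)$. Let $\cD_1$ consist of the $A$ such that $\lambda_A$ is locally constant on $X(\CC)$. Solving the Poisson equation shows that $\cD=\cD_0\oplus\cD_1$, and the sum is $b$-orthogonal. The measure $f\mapsto T_t((0,f))$ has a smooth density, so the Poisson equation also gives an $\eta_0\in\cD_0$ with $T_t=b(\eta_0,\cdot)$ on $\cD_0$.

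The quotient of $\cD_1$ by the principal divisors is finite dimensional, because $\mathrm{Pic}(X)$ is finitely generated (see \cite{Kahn}). By Lemma~\ref{lem:crude}, $b$ is non-degenerate on this quotient. So $T_t=b(\eta_1,\cdot)$ on $\cD_1$ for some $\eta_1\in\cD_1$. Take $\eta:=\eta_0+\eta_1$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $|\lambda_\eta|\leq1$ and $\ell(\eta)=0$, then $m(\eta)\leq en(1+\|\eta\|/2)$.
\end{lemma}

\begin{proof}
Write $\eta=A-B$ with $A,B\in\cD$ pseudo-effective, so that $\ell(A)=\ell(B)$. Put $a:=1+\ell(A)$. For $t>0$, put $D_t:=tH-(H+\eta)$ and $v:=v(t):=\avol(D_t)^{1/n}/t$. We have $\lambda_{D_t}\leq t$. If $D_t$ is big, then (V4) and \eqref{eq:local} give
\[
t^nv^n=\langle D_t^d\rangle D_t\geq t\langle D_t^d\rangle H-\langle D_t^d\rangle(H+A)\geq t^nv^d-t^da.
\]
That is, $v^d(1-v)\leq a/t$. At $v=d/n$ the left-hand side exceeds $1/(en)$. Since $v(t)$ is continuous and tends to $1$ as $t\to\infty$, we get $v(t)>d/n$ for all $t\geq ena$. So $enaH-\eta$ is big. The same argument applies to $-\eta$.
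\end{proof}

\begin{lemma}\label{lem:key}
If $\sup|\lambda_\eta|<1$, $\ell(\eta)=0$ and $q(\eta)\geq3$, then $q(\eta)^2\leq44\,n^2m(\eta)$.
\end{lemma}

\begin{proof}
Write $q:=q(\eta)$, $m:=m(\eta)$ and $A:=mH-\eta$. Then $\ell(A)=m$ and $b(\eta,A)=q$, so $q\leq m$. Put $s_0:=1/(nm)$ and $D_\pm:=H\pm s_0\eta$.

\emph{Step 1.} We show that $\avol(D_\pm)\geq1-w$, where $w:=2q/m^2$. For $0\leq s\leq s_0$, the divisor $D_s:=H+s\eta$ is big, and $W(s):=1-\avol(D_s)$ is non-negative by \eqref{eq:KT}. We have $(1+s\lambda_\eta)^d\leq1+ds\lambda_\eta+d^2s^2$. Theorem~\ref{thm:local}, extended to pseudo-effective divisors as in \eqref{eq:local}, therefore gives
\[
\langle D_s^d\rangle A\leq(1+d^2s^2)m+dsq .
\]
By (V4), the left-hand side equals $m(1-W)+(1+ms)W'/n$. Hence
\[
W'\leq nmW+nmd^2s^2+ndsq.
\]
Since $W(0)=0$, Gronwall's inequality gives $W(s_0)\leq e(1/3+q/2)/m^2\leq w$. The same argument applies to $-\eta$.

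\emph{Step 2.} For a model divisor $Z$, put $T(Z):=\frac12\int(1-\lambda_\eta)\,d\nu_Z$. There is a $c>0$ such that $cZ\cdot H^d\leq T(Z)\leq Z\cdot H^d$ for pseudo-effective $Z$. With $r:=s_0q\leq1/n$, we have $T(D_\pm)=(1\pm r)/2$.

Let $M_\pm\leq D_\pm$ be nef of volume at least $v_1:=(1-r/2)^n$. By \eqref{eq:KT},
\[
T(D_+-M_+)\leq1-M_+\cdot H^d\leq r/2.
\]
So $T(M_+)\geq1/2$, while $T(M_-)\leq(1-r)/2$. Since $e^r<1/(1-r)$, Lemma~\ref{lem:mink} gives an ample $\QQ$-divisor for which the hypothesis of Proposition~\ref{prop:cut} holds with $\rho=e^r$. Here $\gamma\geq1+r^2/8$ and $(D_++D_-)/2=H$. Taking $v_0=1-w$, we obtain
\[
w\geq(1-w-v_1)\,r^2/8 .
\]
This also holds trivially if $1-w\leq v_1$. As $1-v_1\geq(1-e^{-1/2})nr$ and $r\leq1/2$, it follows that $w\geq nr^3/22$. Substituting the values of $w$ and $r$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
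Let $\mathcal{K}:=\{\eta\in\cD\mid|\lambda_\eta|\leq1,\ \ell(\eta)=0\}$ and $\Lambda:=\sup_{\mathcal{K}}q$. On $\mathcal{K}$ we have $q(\eta)=b(\eta,m(\eta)H-\eta)\leq m(\eta)$, so $\Lambda$ is finite by Lemma~\ref{lem:crude}.

If $|\lambda_\eta|\leq1$, then $(\eta-\ell(\eta)H)/2\in\mathcal{K}$, so $q(\eta)\leq4\Lambda$. Lemma~\ref{lem:dual} and the Cauchy--Schwarz inequality for $q$ give
\[
\|\xi\|\leq|\ell(\xi)|+2\sqrt{\Lambda q(\xi)}\qquad(\xi\in\cD).
\]
In particular $\|\eta\|\leq2\Lambda$ on $\mathcal{K}$, and hence $m(\eta)\leq en(1+\Lambda)$ by Lemma~\ref{lem:mean}. If $\Lambda>3$, Lemma~\ref{lem:key} now gives $\Lambda^2\leq44en^3(1+\Lambda)$. So $\Lambda\leq121n^3$ in all cases.
\end{proof}

\section{Stability of the Brunn--Minkowski inequality}\label{sec:stab}

\begin{theorem}\label{thm:stab}
For big adelic divisors $D,E$ and $c_d=(2000\,n^4\log n)^{-1}$, we have
\[
\avol(D+E)^{\frac1n}\geq\avol(D)^{\frac1n}+\avol(E)^{\frac1n}+c_d\min\{\avol(D),\avol(E)\}^{\frac1n}\,\alpha(D,E)^2 .
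\]
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} Suppose that $D_k\leq D$ and $E_k\leq E$ are big, with volumes tending to $\avol(D)$ and $\avol(E)$. Then $D^\circ-r_kD_k^\circ$ and $E^\circ-r_kE_k^\circ$ are pseudo-effective for some $r_k\to1$. By Lemma~\ref{lem:overlap}~(1),
\begin{equation}\label{eq:lsc}
\alpha(D,E)\leq\liminf_k\alpha(D_k,E_k).
\end{equation}
So the theorem for the pairs $(D_k,E_k)$ implies it for $(D,E)$.

By (V2), we may therefore assume that $D,E$ are nef model divisors. By Lemma~\ref{lem:alt}, we may assume that $X$ is regular and carries them. By \cite[Proposition~3.1]{Ik}, they are then approximated from below, in volume, by ample $\RR$-divisors on $X$. So we may assume that they are ample.

Put $H_s:=(1-s)D^\circ+sE^\circ$, $\xi:=H_1-H_0$, $V(s):=\avol(H_s)$ and $h:=V^{1/n}$. The function $h$ is smooth and concave on $[0,1]$, with $h(0)=h(1)=1$. Put $\delta:=h(1/2)-1$. By concavity,
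\[
1+2\delta\min\{s,1-s\}\leq h(s)\leq1+2\delta .
\]
Since $D+E=(\avol(D)^{1/n}+\avol(E)^{1/n})H_s$ for a suitable $s$, it suffices to prove
\begin{equation}\label{eq:goal}
\alpha(D,E)^2\leq4000\,n^4\delta\log n .
\end{equation}
We may assume that the right-hand side is at most $1$. Then $n\delta\leq10^{-4}$ and $V\leq1+3n\delta$.

\emph{Step 2: integration along the segment.} As for the $L^1$-metric on K\"ahler potentials \cite{Darvas}, we bound the asymmetry by the length of a path. Put $u(s):=\kappa(H_0,H_s)$. Write $\xi=A-B$ with $A,B\in\cD$ pseudo-effective. For $\eps>0$, Lemma~\ref{lem:overlap}~(1) gives $\kappa(H_s,H_{s+\eps})\geq\avol(H_s-\eps B)$. By Lemma~\ref{lem:overlap}~(2), $u$ is continuous and
\[
u(s+\eps)-u(s)\geq\avol(H_s-\eps B)-V(s).
\]
So the lower right derivative of $u$ at $s$ is at least $-nB\cdot H_s^d=-\frac n2(A+B-\xi)\cdot H_s^d$.

For the polarization $H_s/h(s)$, differentiating $V=h^n$ gives $\ell(\xi)=h'$ and $q(\xi)=h|h''|/d$. We take the infimum over $A$ and $B$, apply Theorem~\ref{thm:hodge}, and integrate. Since $V$ is unimodal, we get
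\begin{align}
\alpha(D,E)=u(0)-u(1)&\leq\int_0^1\Bigl(\max\{-V',0\}+11\,n^{5/2}h^d\sqrt{h|h''|/d}\Bigr)ds\notag\\
&\leq3n\delta+15.6\,n^2\int_0^1\sqrt{|h''|}\,ds.\label{eq:length}
\end{align}

\emph{Step 3: the last integral.} The numbers $a_i:=H_0^{n-i}\cdot H_1^i$ are log-concave with $a_0=a_n=1$. So $a_i\geq1$ and $a_ia_{n-i}\geq a_1a_d$ for $1\leq i\leq d$. Hence
\[
(1+\delta)^n=2^{-n}\sum_i\binom ni a_i\geq\frac{1+\sqrt{a_1a_d}}2,
\]
and therefore
\[
\int_0^1|h''|\,ds=a_1+a_d-2\leq a_1a_d-1\leq5n\delta .
\]
We also have $\int_0^1\min\{s,1-s\}|h''|\,ds=2\delta$. The Cauchy--Schwarz inequality with the weight $\min\{s,1-s\}+1/n$ gives
\[
\Bigl(\int_0^1\sqrt{|h''|}\,ds\Bigr)^2\leq7\delta\cdot2\log(1+n/2)\leq14\,\delta\log n.
\]
By \eqref{eq:length}, $\alpha(D,E)\leq60\,n^2\sqrt{\delta\log n}$, which proves \eqref{eq:goal}.
\end{proof}

For big adelic $D,E$, let $\langle D^iE^{n-i}\rangle$ be the supremum of $M^i\cdot N^{n-i}$ over the nef and big model $\QQ$-divisors $M\leq D$ and $N\leq E$. For model divisors this agrees, by continuity, with the definition in \cite[\S3]{Ik}.

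\begin{corollary}\label{cor:KT}
For $1\leq i\leq d$, we have
\[
\langle D^iE^{n-i}\rangle\geq\avol(D)^{i/n}\avol(E)^{1-i/n}\bigl(1+c_d\,\alpha(D,E)^2\bigr).
\]
\end{corollary}

\begin{proof}
By (V2) and \eqref{eq:lsc}, it suffices to bound $M^i\cdot N^{n-i}$ for nef model divisors $M,N$ of volume $1$. Apply Theorem~\ref{thm:stab} to $(M,tN)$ and to $(tM,N)$, and let $t\to0$. This gives the cases $i=d$ and $i=1$. The others follow from log-concavity.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X=(\PP^1_\ZZ)^d$ and $P_0:=(0,2)$, and let $P_1,\dots,P_d$ be the pull-backs of $([\infty],\log\max\{1,|z|^2\})$. These divisors are nef, $P_0\cdots P_d=1$, and all other monomials of degree $n$ vanish. Let $D=\sum a_iP_i$, $E=\sum b_iP_i$ and $G=\sum\min\{a_i,b_i\}P_i$, with positive coefficients. A big model divisor $F\leq D\wedge(E+(\phi))$ satisfies $F\cdot\Theta\leq G\cdot\Theta$ for every monomial $\Theta$ of degree $d$. So $F\cdot G^d\leq G^n$, and \eqref{eq:KT} gives $\kappa(D,E)=\avol(G)$.

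Put $k:=\lfloor n/2\rfloor$. Let $(a_i,b_i)$ be $(1+\eps,1-\eps)$ for $k$ indices, $(1-\eps,1+\eps)$ for $k$ others, and $(1,1)$ for the remaining index if there is one. As $\eps\to0$,
\[
\alpha(D,E)\sim2k\eps,\qquad\avol(D^\circ+E^\circ)^{1/n}-2\sim2k\eps^2/n .
\]
So the exponent $2$ is optimal, and any admissible constant is at most $1/(2kn)\leq1/(dn)$. The deficit of $(D,tE)$ is $O(t)$ as $t\to0$, so the factor $\min\{\avol(D),\avol(E)\}^{1/n}$ has the right order as well.
\end{remark}

\section{The equality cases}\label{sec:equal}

An increasing sequence of model divisors that is bounded above converges pointwise to a b-divisor. The main point of this section is the following.

\begin{proposition}\label{prop:limit}
Let $(M_k)$ and $(N_k)$ be increasing sequences of nef and big model divisors, bounded above by a model divisor $B$. Suppose that the numbers $M_k^i\cdot N_k^{n-i}$, $0\leq i\leq n$, all have the same limit. Then $\lim M_k-\lim N_k=(\phi)$ for some $\phi\in\Rat(X)^\times_\RR$.
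\end{proposition}

\begin{proof}
We may assume that $B$ is big and effective. For nef and big $M,N$, the Diskant inequality \cite[Corollary~7.3]{Ik} says that $M-tN$ is pseudo-effective whenever
\[
t\avol(N)^{\frac1d}\leq(M^d\cdot N)^{\frac1d}-\bigl((M^d\cdot N)^{\frac nd}-\avol(M)\avol(N)^{\frac1d}\bigr)^{\frac1n}.
\]
For $(M_k,N_k)$ and for $(N_k,M_k)$, the largest such $t$ tends to $1$. So there are $r_k\to0$, $r_k>0$, such that $r_kB\pm(M_k-N_k)$ are both big. Choose $\phi_k$ such that $Z_k:=M_k-N_k-(\phi_k)$ satisfies $Z_k+r_kB\geq0$.

Let $X_1$ be any model, and let $\pi:Y\to X_1$ be an alteration with $Y$ regular. We pull everything back to $Y$ and use the notation of \S\ref{sec:local} and \S\ref{sec:hodge} there. The total variation of $\nu_{Z_k}$ is at most
\[
(Z_k+r_kB)\cdot H^d+r_kB\cdot H^d\leq3r_kB\cdot H^d,
\]
which tends to $0$.

Let $Z$ be the pair formed by the limits of the multiplicities of $M_k-N_k$ on $Y$ and the limit of their Green functions. Since $M_1\leq M_k\leq B$ and $N_1\leq N_k\leq B$, the pair $Z$ consists of an $\RR$-divisor on $Y$, with finite support, and an integrable function $g_Z$. By dominated convergence, $\nu_{M_k-N_k}\to\nu_Z$ in total variation, and hence $\nu_{(\phi_k)}\to\nu_Z$. Each $\lambda_\eta$ is bounded, so \eqref{eq:nu} gives
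\begin{equation}\label{eq:null}
\int_\Omega\lambda_\eta\,d\nu_Z=0\qquad\text{for all }\eta\in\cD .
\end{equation}

Choose $Z'\in\cD$ with the same underlying divisor as $Z$. For $\eta=(0,f)$, \eqref{eq:null} says that $\Delta(g_Z-g_{Z'})=-\lambda_{Z'}$ in the sense of distributions. By elliptic regularity, $Z\in\cD$. Now \eqref{eq:null} and Lemma~\ref{lem:crude} give $Z=(\phi')$ for some $\phi'\in\Rat(Y)^\times_\RR$.

Put $\phi:=\Nm(\phi')^{1/\deg\pi}$. Pushing forward, we see that $(\phi)$ and $\lim(M_k-N_k)$ have the same multiplicities on $X_1$ and the same Green function. A principal divisor is determined by its multiplicities on $X$ and its Green function. So $(\phi)$ does not depend on $X_1$, and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:rigid}
If $F\leq D$ are adelic and $\avol(F)=\avol(D)>0$, then $\Sigma(F)=\Sigma(D)$.
\end{corollary}

\begin{proof}
After adding the same principal divisor to $F$ and $D$, it suffices to show that $D\geq0$ implies $F\geq0$. By (V2) and (V6), there is an increasing sequence of nef and big model $\QQ$-divisors $N_k\leq F$ with $\avol(N_k)\to\avol(D)$. The divisors $M_k:=N_k\vee0$ are nef, and $N_k\leq M_k\leq D$. So all the numbers $M_k^i\cdot N_k^{n-i}$ tend to $\avol(D)$.

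By Proposition~\ref{prop:limit}, $\lim M_k-\lim N_k$ is principal. It is also effective, so it vanishes by (V5). Hence $F\geq\lim N_k=\lim M_k\geq0$.
\end{proof}

\begin{theorem}\label{thm:equal}
For big adelic divisors $D$ and $E$, conditions \textup{(1)--(4)} of Theorem~B are equivalent.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) for every $i$: By (V6), $\avol(D+E)\geq\sum_i\binom ni\langle D^iE^{n-i}\rangle$. Now apply Corollary~\ref{cor:KT} to each term.

(2) for one $i$ $\Rightarrow$ (3): This follows from Corollary~\ref{cor:KT}.

(3) $\Rightarrow$ (1): Choose $\phi_k$ and nef model divisors $M_k\leq D^\circ\wedge(E^\circ+(\phi_k))$ with $\avol(M_k)\to1$. Apply Lemma~\ref{lem:orth} to $M_k\leq D^\circ$ and to $M_k-(\phi_k)\leq E^\circ$. We get model divisors $G\geq D^\circ$ and $G'\geq E^\circ$ such that $G\cdot M_k^d$ and $G'\cdot M_k^d$ are at most $1+\eps$ for large $k$. Write $D=aD^\circ$ and $E=a'E^\circ$. Then \eqref{eq:KT} gives
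\[
\avol(D+E)^{1/n}\leq\avol(aG+a'G')^{1/n}\leq(1+\eps)(a+a').
\]
Let $\eps\to0$.

(2) for every $i$ $\Rightarrow$ (4): Choose increasing sequences of nef and big model $\QQ$-divisors $M_k\leq D^\circ$ and $N_k\leq E^\circ$ whose volumes tend to $1$. By (V3) and (2), all the numbers $M_k^i\cdot N_k^{n-i}$ tend to $1$. Proposition~\ref{prop:limit} gives a $\phi$ such that
\[
M_k\leq F:=D^\circ\wedge(E^\circ+(\phi))\qquad\text{for all }k.
\]
So $\avol(F)=1$, and Corollary~\ref{cor:rigid} gives $\Sigma(D^\circ)=\Sigma(F)=\Sigma(E^\circ+(\phi))$.

(4) $\Rightarrow$ (3): With $F$ as above, $\aH(mF)=\aH(mD^\circ)$ for all $m$. So $\avol(F)=1$.
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $D$ be big and $E$ pseudo-effective. Then $\avol(D+E)=\avol(D)$ if and only if there is a principal divisor $P$ such that $E+P\geq0$ and $\Sigma(D+t(E+P))=\Sigma(D)$ for all $t\geq0$.
\end{corollary}

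\begin{proof}
The condition is sufficient, because $\Sigma$ determines the volume. Conversely, suppose that $\avol(D+E)=\avol(D)$. The function $\avol(D+tE)^{1/n}$ is concave and non-decreasing on $[0,\infty)$, so it is constant. Hence each pair $(D,D+tE)$ gives equality in \eqref{eq:BM}. By Theorem~\ref{thm:equal}, there are principal divisors $P_t$ with $\Sigma(D+tE+P_t)=\Sigma(D)$.

Let $t\geq1$ and write $P_t/t-P_1=(\chi)$. If $\psi\in\Sigma(D)$, then $D+E+P_t/t+(\psi)$ is a convex combination of the effective divisors $D+(\psi)$ and $D+tE+P_t+(\psi)$. So $\psi\chi\in\Sigma(D+E+P_1)=\Sigma(D)$. Iterating, we get $D+(\psi)+j(\chi)\geq0$ for all $j\geq0$. Thus $(\chi)\geq0$, and $(\chi)=0$ by (V5).

Put $P:=P_1$. We have shown that $\Sigma(D+t(E+P))=\Sigma(D)$ for $t\geq1$. This set is non-empty, so letting $t\to\infty$ gives $E+P\geq0$. The range $0\leq t\leq1$ then follows by monotonicity.
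\end{proof}

\begin{thebibliography}{99}

\bibitem{Berman} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004).

\bibitem{Bost} J.-B. Bost, \emph{Theta invariants of Euclidean lattices and infinite-dimensional Hermitian vector bundles over arithmetic curves}, Progr. Math. 334, Birkh\"auser, 2020.

\bibitem{Chen10} H. Chen, \emph{Arithmetic Fujita approximation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{Chen11} H. Chen, \emph{Differentiability of the arithmetic volume function}, J. London Math. Soc. 84 (2011).

\bibitem{Darvas} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A refined Brunn--Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

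\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GT} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, arXiv:2405.17232.

\bibitem{GPS} B. Guo, D. H. Phong and J. Sturm, \emph{Green's functions and complex Monge--Amp\`ere equations}, arXiv:2202.04715.

\bibitem{HO} H. Hadwiger and D. Ohmann, \emph{Brunn-Minkowskischer Satz und Isoperimetrie}, Math. Z. 66 (1956).

\bibitem{HX} J. Hu and J. Xiao, \emph{Positivity in the shadow of Hodge index theorem}, preprint, 2025.

\bibitem{Ik} H. Ikoma, \emph{On the concavity of the arithmetic volumes}, Int. Math. Res. Not. (2015); arXiv:1310.8424. The numbering used here is that of the arXiv version.

\bibitem{Ik2} H. Ikoma, \emph{Adelic Cartier divisors with base conditions and the Bonnesen--Diskant-type inequalities}, arXiv:1602.02336.

\bibitem{Kahn} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France 134 (2006).

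\bibitem{LX} B. Lehmann and J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).

\bibitem{Mor12} A. Moriwaki, \emph{Zariski decompositions on arithmetic surfaces}, Publ. Res. Inst. Math. Sci. 48 (2012).

\bibitem{Mor13} A. Moriwaki, \emph{Toward Dirichlet's unit theorem on arithmetic varieties}, Kyoto J. Math. 53 (2013).

\bibitem{Mor16} A. Moriwaki, \emph{Adelic divisors on arithmetic varieties}, Mem. Amer. Math. Soc. 242 (2016).

\bibitem{QY} B. Qu and H. Yin, \emph{Arithmetic Demailly approximation theorem}, Adv. Math. 458 (2024).

\bibitem{Shang} L. Shang, \emph{Numerical triviality of adelic line bundles on quasi-projective varieties}, arXiv:2611.38861.

\bibitem{Yuan08} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).

\bibitem{Yuan09} X. Yuan, \emph{On volumes of arithmetic line bundles}, Compos. Math. 145 (2009).

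\bibitem{YZ17} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017).

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{Zhang} S.-W. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\end{thebibliography}

\end{document}
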